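\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\tn}{\textsc{n}}

\begin{document}

\title[Free energy of the generalized Poland-Scheraga model]
{The free energy singularities of the generalized Poland-Scheraga model: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generalized Poland-Scheraga model describes the binding of two DNA strands that may differ in length and may form asymmetric loops. Giacomin and Khatib analyzed the singularities of its free energy by means of large deviation and local limit theorems for two-dimensional renewals. We give a short proof of their results on these singularities in which the only limit theorem of probability is the weak law of large numbers. The critical behavior is obtained, for all loop exponents at once, from an exact identity: the Laplace transform of a loop is an average of its values on the diagonal. The same identity shows that one assertion of their main theorem needs a restriction. For one exceptional ratio of the strand lengths, the singularities of the localized regime can accumulate at the denaturation point.
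\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General overview}
In the Poland-Scheraga model of DNA denaturation \cite{PS}, a base can pair only with the base of the same index on the other strand. The homogeneous model is solved by inverting the Laplace transform of the loop weights \cite[Ch.~2]{G}. The generalized Poland-Scheraga (gPS) model of Garel and Orland \cite{GO} allows asymmetric loops and strands of unequal length. Neher and Gerland \cite{NG} predicted that it has a further transition, of condensation type, inside the localized regime.

The mathematical theory of the gPS model is due to Giacomin and Khatib \cite{GK}. They represent it as a pinning model on a two-dimensional renewal, and their main theorem describes the free energy near the denaturation point. Their proof relies on the theory of multidimensional renewals of Borovkov and Mogul'skii \cite{BM}. Later work treats the trajectories in the condensed phase \cite{BGK1} and a disordered version of the model \cite{BGK2}.

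Here we show that the free energy can be analyzed much as in the one-dimensional case. We give a self-contained proof of Proposition~1.1 and Theorems~1.2 and~1.5 of \cite{GK} (all numbering refers to the arXiv version), with one correction that we prove to be necessary. The sharp estimates on partition functions and the path properties in \cite{GK} are not treated.

\subsection{The gPS model}
Let $\bbN=\{1,2,\ldots\}$. Sums over $n,m$ run over $\bbN^2$. A loop with $n$ bases on the first strand and $m$ on the second has weight $K(n+m)$, where
\begin{equation}\label{eq:K}
K(t)=\frac{L(t)}{t^{1+\ga}}>0\quad (t\ge2),
\qquad
\sum_{n,m}K(n+m)=\sum_{t\ge2}(t-1)K(t)=1 .
\end{equation}
Here $\ga\ge1$ and $L$ is slowly varying (see Appendix~\ref{sec:A}). For $h\in\bbR$ and integers $N,M\ge0$, the constrained and free partition functions are
\begin{align}
Z^c_{N,M,h}&:=\sum_{k\ge0}\ \sum_{\substack{n_1+\cdots+n_k=N\\ m_1+\cdots+m_k=M}}\ \prod_{i=1}^k e^hK(n_i+m_i),
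\label{eq:Zc}\\
Z^f_{N,M,h}&:=\sum_{i=0}^N\sum_{j=0}^M K_f(i)K_f(j)\,Z^c_{N-i,M-j,h}.
\label{eq:Zf}
\end{align}
In \eqref{eq:Zc} all $n_i,m_i$ are in $\bbN$, and the term $k=0$ is $\mathbf 1_{N=M=0}$. The weight $K_f$ of a free end is positive and regularly varying, of arbitrary index, with $K_f(0)=1$. The free energy is
\begin{equation}\label{eq:F}
\tf_\gamma(h):=\lim_{\substack{N\to\infty\\ M/N\to\gamma}}\frac1N\log Z^f_{N,M,h}.
\end{equation}
The two strands play symmetric roles, so we take $\gamma\ge1$ throughout.

\subsection{The free energy and the localization transition}
For $a,b,x\ge0$ set
\begin{equation}\label{eq:Phi}
\Phi(a,b):=\sum_{n,m}K(n+m)e^{-an-bm},
\qquad
W(x):=\min_{(u,v)\in S}\Phi(xu,xv),
\end{equation}
where $S:=\{(u,v)\in[0,1]^2:\,u+\gamma v=1\}$. The function $W$ is continuous and strictly decreasing, with $W(0)=1$ and $W(x)\le\Phi(x,0)\le e^{-x}$. Hence it maps $[0,\infty)$ bijectively onto $(0,1]$.

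\begin{proposition}\label{th:free}
The limit \eqref{eq:F} exists, and it is unchanged if $Z^f$ is replaced by $Z^c$. It vanishes for $h\le0$. For $h>0$ it is determined by
\begin{equation}\label{eq:W}
W(\tf_\gamma(h))=e^{-h}.
\end{equation}
\end{proposition}

The denaturation point is $h_c:=\inf\{h:\tf_\gamma(h)>0\}$. The main theorem is the following.

\begin{theorem}\label{th:main}
Let $\ga\ge1$ and $\gamma\ge1$. Then $h_c=0$ and the following hold, the asymptotic relations being for $h\searrow0$.
\begin{enumerate}
\item If $\sum_n n^2K(n)<\infty$, then
\[
\tf_\gamma(h)\sim\tf_1(h)\sim ch,
\qquad\text{where}\quad
\frac1c=\frac12\sum_{n\ge2}n(n-1)K(n).
\]
\item If $\sum_n n^2K(n)=\infty$ and $\ga>1$, there are a constant $c_{\ga,\gamma}\ge1$ and a function $L_\ga$, slowly varying at $0$, such that
\[
\tf_\gamma(h)\sim c_{\ga,\gamma}\tf_1(h),
\qquad
\tf_1(h)\sim L_\ga(h)h^{1/(\ga-1)}.
\]
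If $\ga=1$, then $\tf_\gamma(h)=O(h^{1/\gep})$ for every $\gep>0$.
\item Exclude the case
\begin{equation}\label{eq:exc}
1<\ga<2\quad\text{and}\quad\gamma=1/(\ga-1).
\end{equation}
Then there is $h_{c,\gamma}\in(0,\infty]$ such that $\tf_\gamma$ is real analytic on $(-\infty,0)\cup(0,h_{c,\gamma})$ and, if $h_{c,\gamma}<\infty$, is not analytic at $h_{c,\gamma}$.
\end{enumerate}
\end{theorem}

Both $c_{\ga,\gamma}$ and $L_\ga$ are given in \eqref{eq:constants}. Theorem~\ref{th:main} is \cite[Th.~1.2]{GK}, except that (3) is stated there without excluding \eqref{eq:exc}. The unrestricted statement is false for every pair $(\ga,\gamma)$ that we exclude:

\begin{proposition}\label{th:counter}
Assume \eqref{eq:exc}, and assume that $L(t)$ has no limit in $[0,\infty]$ as $t\to\infty$. Then every interval $(0,\gd)$ contains a point at which $\tf_\gamma$ is not analytic.
\end{proposition}

An example is $L(t)=C(2+\sin\log\log t)$ for $t\ge2$, with $C$ fixed by \eqref{eq:K}.

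\subsection{Transitions in the localized regime}
For $h>0$ define $\tn(h)>0$ and $\gamma_c(h)$ by
\begin{equation}\label{eq:gammac}
\Phi(\tn(h),0)=e^{-h},
\qquad
\gamma_c(h):=\frac{\sum_{n,m}mK(n+m)e^{-n\tn(h)}}{\sum_{n,m}nK(n+m)e^{-n\tn(h)}}.
\end{equation}
This is the function $\gamma_c$ of \cite{GK}, where $\tn$ is written $\textsc{g}-\overline\lambda_1$. The next result is \cite[Th.~1.5]{GK}. It holds in the case \eqref{eq:exc} as well.

\begin{theorem}\label{th:loc}
Let $\ga\ge1$ and $\gamma\ge1$. The free energy $\tf_\gamma$ is continuously differentiable on $(0,\infty)$. It is analytic at every $h>0$ with $\gamma_c(h)\ne\gamma$, and it is not analytic at any $h>0$ where $\gamma_c-\gamma$ changes sign.
\end{theorem}

\begin{rem}\rm
It is stated in \cite{GK} that $\gamma_c\equiv\infty$ when $\ga=1$. In fact the normalization \eqref{eq:K} makes $\gamma_c(h)$ finite for every $\ga\ge1$, see \eqref{eq:moment}. For $\ga=1$ it diverges only as $h\searrow0$.
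\end{rem}

\subsection{Outline of the approach and relation to earlier work}
The proof has three steps.
\begin{enumerate}
\item We tilt the loop weights by the minimizer in \eqref{eq:Phi}. A probability is at most one, which gives the upper bound in Proposition~\ref{th:free}. For the lower bound we run the tilted walk until it is almost out of the box $[0,N]\times[0,M]$, and then reach the corner with one loop. The argument is the same for both partition functions and for all $h>0$.
\item The minimization is over one real variable. The free energy equals $\tn$ when the minimizer is an endpoint, and is strictly smaller otherwise. Theorem~\ref{th:loc} follows from this and from convexity.
\item The value $\Phi(a,b)$ is an average of $\Phi(s,s)$ over $s$ between $a$ and $b$. All asymptotics for $h\searrow0$ thus reduce to those of one Laplace transform in one variable.
\end{enumerate}
Besides the law of large numbers, we use only the analytic implicit function theorem \cite[Ch.~2]{KP} and the textbook facts on regular variation stated in Appendix~\ref{sec:A}. The deviation function of \cite{BM}, its dual representation and the local limit theorem are not needed. Neither are the separate comparison of the free and constrained models, the case-by-case Riemann sums and the convergence of optimizers in \cite{GK}.

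Several ingredients come from earlier work. Formula \eqref{eq:W} is equivalent to the variational formula of \cite[Prop.~3.1]{GK}, and the comparison of $\tf_\gamma$ with $\tn$ is in \cite[Prop.~3.2]{GK}. The two-parameter tilt is described informally in \cite[\S1.2]{BGK1}, whose notation $\tn$ we adopt. Combining a tilt with the law of large numbers is the classical proof of Cram\'er's lower bound \cite[\S2.2]{DZ}, and a single long loop is used in the proof of \cite[Prop.~2.8]{GK}. Superadditivity is another route to exponential rates: it gives the existence of the free energy in \cite[Th.~1.1]{BGK2} and general large deviation principles for renewal-reward processes in \cite{Z}. For the critical behavior, however, \cite{BGK2} refers back to \cite{GK}. Finally, the geometric sum behind Lemma~\ref{th:average} and the function $I$ of \eqref{eq:I} appear, for $1<\ga<2$, in the proof of \cite[Prop.~3.7]{GK}. We have not found in the literature the exact averaging identity, the formulas \eqref{eq:gcformula} for $\gamma_c$, or Proposition~\ref{th:counter}.

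\subsection{Organization of the paper}
Sections~\ref{sec:free}, \ref{sec:loc} and~\ref{sec:deloc} carry out the three steps in order. They prove, respectively, Proposition~\ref{th:free}, Theorem~\ref{th:loc}, and Theorem~\ref{th:main} together with Proposition~\ref{th:counter}.

\section{The free energy of the constrained and free models}\label{sec:free}

The function $\Phi$ is analytic on $(0,\infty)^2$. Since $t\le2(t-1)$ for $t\ge2$, we have for $a>0$
\begin{equation}\label{eq:moment}
\sum_{n,m}(n+m)K(n+m)e^{-an}\le\frac1{e^a-1}\sum_{t\ge2}tK(t)\le\frac2{e^a-1}.
\end{equation}
So $\Phi$ is $C^1$ on $(0,\infty)\times[0,\infty)$ and can be differentiated there term by term.

For $x>0$, the number $W(x)$ is the minimum over $b\in[0,x/\gamma]$ of
\[
\gp_x(b):=\Phi(x-\gamma b,b)=\sum_{n,m}K(n+m)e^{-xn+b(\gamma n-m)}.
\]
We have $\gp_x''>0$ on $(0,x/\gamma)$, so there is a unique minimizer $b_x$. At $b=x/(1+\gamma)$ the two arguments of $\Phi$ are equal, and exchanging $n$ and $m$ gives
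\begin{equation}\label{eq:diag}
\gp_x'(b)=(\gamma-1)\sum_{n,m}nK(n+m)e^{-b(n+m)}\ge0 .
\end{equation}
Hence $b_x\le x/(1+\gamma)<x/\gamma$, and the first order conditions read
\begin{equation}\label{eq:first}
\gp_x'(b_x)\ge0,\qquad b_x\,\gp_x'(b_x)=0 .
\end{equation}
By convexity, $b_x=0$ if and only if $\gp_x'(0)\ge0$.

\begin{proof}[Proof of Proposition~\ref{th:free}]
Let $N\to\infty$ with $M/N\to\gamma$. Since $K$ and $K_f$ are positive and regularly varying,
\begin{equation}\label{eq:poly}
\min_{2\le t\le N+M}K(t)=e^{o(N)},
\qquad
\sum_{i=0}^N\sum_{j=0}^MK_f(i)K_f(j)=e^{o(N)}.
\end{equation}
If $h\le0$, set $x=a=b=0$. If $h>0$, set $x=W^{-1}(e^{-h})$, $b=b_x$ and $a=x-\gamma b>0$. In both cases
\[
p(n,m):=e^{h-an-bm}K(n+m),\qquad (n,m)\in\bbN^2,
\]
has total mass at most one, with equality if $h>0$. By \eqref{eq:Zc},
\begin{equation}\label{eq:tilt}
Z^c_{i,j,h}=e^{ai+bj}\sum_{k\ge0}p^{*k}(i,j),
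\end{equation}
where $p^{*k}$ is the $k$-th convolution power.

\smallskip\noindent\emph{Upper bound.}
Let $\sigma$ be the random walk from the origin with step law $p$, killed at each step with the missing probability. It visits no point twice, so the sum in \eqref{eq:tilt} is the probability of visiting $(i,j)$ and is at most one. As $a,b\ge0$, \eqref{eq:Zf} and \eqref{eq:poly} give
\[
Z^c_{N,M,h}\le Z^f_{N,M,h}\le e^{aN+bM+o(N)}=e^{xN+o(N)}.
\]

\smallskip\noindent\emph{Lower bound.}
For $h\le0$ it suffices that $Z^c_{N,M,h}\ge e^hK(N+M)=e^{o(N)}$. Let $h>0$. The mean $(\mu_1,\mu_2)$ of $p$ is finite by \eqref{eq:moment}, and $\gamma\mu_1-\mu_2=e^h\gp_x'(b)$. Thus \eqref{eq:first} says that
\begin{equation}\label{eq:mean}
\mu_2\le\gamma\mu_1,\qquad a\mu_1+b\mu_2=x\mu_1 .
\end{equation}
Fix $\gep\in(0,1/2)$ and let $k=\lfloor(1-\gep)N/\mu_1\rfloor$. By the law of large numbers, $\sigma_k/N\to(1-\gep)(1,\mu_2/\mu_1)$ in probability. By \eqref{eq:mean}, therefore, $\bP(\sigma_k\in D)\to1$, where
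\[
D:=\{(i,j)\in\bbN^2:\ i<N,\ j<M,\ ai+bj\ge(1-2\gep)xN\}.
\]
Keep in \eqref{eq:Zc} only the configurations with $k+1$ loops whose $k$-th loop ends in $D$. By \eqref{eq:poly},
\[
Z^c_{N,M,h}\ge\sum_{(i,j)\in D}e^{ai+bj}p^{*k}(i,j)\,e^hK(N-i+M-j)
\ge\bP(\sigma_k\in D)\,e^{(1-2\gep)xN+o(N)} .
\]
Since $\gep$ is arbitrary, both partition functions are $e^{xN+o(N)}$.
\end{proof}

\section{Free energy singularities in the localized regime}\label{sec:loc}

By \eqref{eq:moment}, $\Phi(\cdot,0)$ and the two series in \eqref{eq:gammac} are analytic in the exponent on $(0,\infty)$, and $\partial_a\Phi(\cdot,0)<0$. So $\tn$ is an analytic increasing bijection of $(0,\infty)$, and $\gamma_c$ is analytic.

For $x=\tn(h)$ we have $W(x)\le\gp_x(0)=e^{-h}$. Equality holds if and only if $\gp_x'(0)\ge0$, which by \eqref{eq:gammac} means $\gamma\ge\gamma_c(h)$. As $W$ is strictly decreasing, \eqref{eq:W} yields
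\begin{equation}\label{eq:compare}
\tf_\gamma(h)\le\tn(h),\quad\text{with equality if and only if }\gamma_c(h)\le\gamma .
\end{equation}
For $\gamma=1$, \eqref{eq:diag} shows that $\gp'_x(x/2)=0$, so $\gp_x'(0)<0$. Hence
\begin{equation}\label{eq:gc>1}
\gamma_c(h)>1\quad\text{for every }h>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
Fix $h_0>0$. If $\gamma_c(h_0)<\gamma$, then $\tf_\gamma=\tn$ near $h_0$ by \eqref{eq:compare}, so $\tf_\gamma$ is analytic at $h_0$.

If $\gamma_c(h_0)>\gamma$, then $x_0:=\tf_\gamma(h_0)<\tn(h_0)$. Thus $\gp_{x_0}(0)>e^{-h_0}=W(x_0)$, and $b_{x_0}$ lies in $(0,x_0/\gamma)$. Since $\gp''_{x_0}>0$, the implicit function theorem gives an analytic solution $b$ of $\gp_x'(b)=0$ for $x$ near $x_0$. By convexity this solution is $b_x$. So $W(x)=\gp_x(b_x)$ is analytic near $x_0$, with $W'(x)=\partial_a\Phi(x-\gamma b_x,b_x)<0$. By \eqref{eq:W}, $\tf_\gamma$ is analytic at $h_0$.

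If $\gamma_c-\gamma$ changes sign at $h_0$, then by \eqref{eq:compare} the function $\tf_\gamma-\tn$ vanishes identically on one side of $h_0$ and is negative on the other. Hence $\tf_\gamma$ is not analytic at $h_0$.

Finally, $\tf_\gamma$ is convex, as a limit of convex functions of $h$. If $\gamma_c(h_0)=\gamma$, then $\tn$ touches $\tf_\gamma$ from above at $h_0$, so the one-sided derivatives satisfy
\[
\tf_\gamma'(h_0+)\le\tn'(h_0)\le\tf_\gamma'(h_0-)\le\tf_\gamma'(h_0+).
\]
Thus $\tf_\gamma$ is differentiable on all of $(0,\infty)$, and a differentiable convex function is $C^1$.
\end{proof}

\section{Free energy analysis of the delocalization transition}\label{sec:deloc}

\subsection{Reduction to one variable}
Set
\begin{equation}\label{eq:psi}
\psi(s):=1-\Phi(s,s)=\sum_{t\ge2}(t-1)K(t)(1-e^{-ts}),
\qquad
\gb:=\min(\ga-1,1).
\end{equation}
The function $\psi$ is continuous and strictly increasing, and $\psi(0)=0$. It is regularly varying at $0$ with index $\gb$ (Lemma~\ref{th:psi}).

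\begin{lemma}\label{th:average}
For all $a,b\ge0$,
\begin{equation}\label{eq:average}
(e^a-e^b)\bigl(1-\Phi(a,b)\bigr)=\int_b^a\psi(s)e^s\dd s .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge2$ we have, by telescoping,
\[
(e^a-e^b)\sum_{n=1}^{t-1}e^{-an-b(t-n)}
=e^{-(t-1)b}-e^{-(t-1)a}
=\int_b^a(t-1)e^{-ts}e^s\dd s .
\]
Multiply by $K(t)$, sum over $t$, and subtract the result from $e^a-e^b=\int_b^ae^s\dd s$.
\end{proof}

For $(u,v)\in S$ define
\begin{equation}\label{eq:I}
I(u,v):=\int_0^1\bigl(ru+(1-r)v\bigr)^\gb\dd r,
\qquad
\kappa_\gamma:=\max_S I .
\end{equation}
By Jensen's inequality, $I(u,v)\le((u+v)/2)^\gb\le2^{-\gb}$. So $\kappa_\gamma\le2^{-\gb}$. Equality holds if $\gamma=1$ (take $u=v$) and if $\gb=1$ (take $v=0$).

\begin{lemma}\label{th:asympt}
As $h\searrow0$,
\begin{equation}\label{eq:asympt}
h\sim\kappa_\gamma\,\psi(\tf_\gamma(h))
\qquad\text{and}\qquad
h\sim\frac{\psi(\tn(h))}{1+\gb}.
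\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:average}, $1-\Phi(a,b)$ is the average of $\psi$ between $a$ and $b$ with respect to the weight $e^s$. For $a,b\le x$ this weight lies in $[1,e^x]$. Hence, uniformly in $(u,v)\in S$,
\begin{equation}\label{eq:scaling}
\frac{1-\Phi(xu,xv)}{\psi(x)}
=e^{O(x)}\int_0^1\frac{\psi\bigl(x(ru+(1-r)v)\bigr)}{\psi(x)}\dd r ,
\end{equation}
the case $u=v$ being trivial. The integrand lies in $[0,1]$. For each $\gd>0$, the ratio $\psi(xw)/\psi(x)$ tends to $w^\gb$ as $x\searrow0$, uniformly in $w\in[\gd,1]$. Also $\max(u,v)\ge1/(1+\gamma)$ on $S$, so the set of $r$ with $ru+(1-r)v<\gd$ has measure at most $(1+\gamma)\gd$. Therefore \eqref{eq:scaling} converges to $I(u,v)$ uniformly on $S$.

Maximizing over $S$ gives $1-W(x)\sim\kappa_\gamma\psi(x)$. Taking $(u,v)=(1,0)$ gives $1-\Phi(x,0)\sim\psi(x)/(1+\gb)$. Now put $x=\tf_\gamma(h)$ in the first relation and $x=\tn(h)$ in the second. Both values tend to $0$ with $h$, and both left-hand sides become $1-e^{-h}\sim h$.
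\end{proof}

\begin{lemma}\label{th:gc}
For $h>0$,
\begin{equation}\label{eq:gcformula}
\gamma_c(h)=\frac{e^{-\tn(h)}(1-e^{-h})}{\psi(\tn(h))-(1-e^{-h})}
=\frac{(e^h-1)\,\tn'(h)}{e^{\tn(h)}-1}.
\end{equation}
Moreover $\gamma_c(h)\to1/\gb\in[1,\infty]$ as $h\searrow0$.
\end{lemma}

\begin{proof}
By definition, $\gamma_c(h)=\partial_b\Phi/\partial_a\Phi$ at $(a,b)=(\tn(h),0)$, where $\Phi=e^{-h}$. Differentiating \eqref{eq:average} at this point, in $b$ and in $a$, we get
\[
-(e^a-1)\partial_b\Phi=1-e^{-h},
\qquad
-(e^a-1)\partial_a\Phi=e^a\bigl(\psi(a)-(1-e^{-h})\bigr).
\]
The quotient gives the first expression. For the second, use instead $-\partial_a\Phi=e^{-h}/\tn'(h)$, which follows from $\Phi(\tn(h),0)=e^{-h}$. The limit follows from the first expression, because $\psi(\tn(h))/(1-e^{-h})\to1+\gb$ by \eqref{eq:asympt} and $\gamma_c>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
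Proposition~\ref{th:free} shows that $h_c=0$ and that $\tf_\gamma$ vanishes on $(-\infty,0]$.

Let $\ga>1$, so that $\gb>0$. Then $\psi^{-1}$ is regularly varying at $0$ with index $1/\gb$, and \eqref{eq:asympt} gives $\tf_\gamma(h)\sim\kappa_\gamma^{-1/\gb}\psi^{-1}(h)$. Since $\kappa_\gamma\le\kappa_1=2^{-\gb}$, we obtain $\tf_\gamma(h)\sim c_{\ga,\gamma}\tf_1(h)$ and $\tf_1(h)\sim L_\ga(h)h^{1/\gb}$, with
\begin{equation}\label{eq:constants}
c_{\ga,\gamma}:=\tfrac12\,\kappa_\gamma^{-1/\gb}\ge1,
\qquad
L_\ga(h):=2h^{-1/\gb}\psi^{-1}(h),
\end{equation}
and $L_\ga$ is slowly varying at $0$.

If $\sum_nn^2K(n)<\infty$, then $\ga\ge2$, so $\gb=1$ and $c_{\ga,\gamma}=1$. Dominated convergence in \eqref{eq:psi} gives $\psi(s)\sim2s/c$, so $L_\ga(h)\to c$. This proves (1).

If $\sum_nn^2K(n)=\infty$, then $\ga\le2$ and $\gb=\ga-1$, which proves (2) for $\ga>1$. If $\ga=1$, then $\psi$ is slowly varying, so $s^\gep\le\psi(s)$ for small $s$. By \eqref{eq:asympt}, $\tf_\gamma(h)^\gep=O(h)$. This completes (2).

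For (3), we claim that $\gamma_c-\gamma$ has no zero in some interval $(0,\gd)$. For $\gamma=1$ this is \eqref{eq:gc>1}. For $\gamma>1$, the exclusion of \eqref{eq:exc} means exactly that $\gamma\ne1/\gb$, and the claim follows from Lemma~\ref{th:gc}. By Theorem~\ref{th:loc}, then,
\[
h_{c,\gamma}:=\sup\{h>0:\ \tf_\gamma\text{ is analytic on }(0,h)\}
\]
is positive. If it is finite, $\tf_\gamma$ is not analytic there, because the set of points of analyticity is open.
\qed

\subsection{The exceptional ratio: proof of Proposition~\ref{th:counter}}
Here $\gb=\ga-1$ and $\gamma\gb=1$. Set
\[
R(h):=\frac{1-e^{-\tn(h)}}{(1-e^{-h})^{\gamma}}.
\]
By the second expression in \eqref{eq:gcformula},
\begin{equation}\label{eq:R}
\frac{R'(h)}{R(h)}=\frac{\gamma_c(h)-\gamma}{e^h-1}.
\end{equation}
By \eqref{eq:asympt} and Lemma~\ref{th:psi}, we have $h\sim C\,\tn(h)^\gb L(1/\tn(h))$ for a constant $C>0$. Therefore
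\[
R(h)\sim\tn(h)h^{-\gamma}\sim\bigl(C\,L(1/\tn(h))\bigr)^{-\gamma}
\qquad\text{as }h\searrow0 .
\]
Since $\tn$ is an increasing bijection of $(0,\infty)$ and $L$ has no limit in $[0,\infty]$, the function $R$ has no limit in $[0,\infty]$ as $h\searrow0$. So $R$ is not monotone on any interval $(0,\gd)$. By \eqref{eq:R}, $\gamma_c-\gamma$ takes both signs in $(0,\gd)$. Being analytic, it has isolated zeros, and so it changes sign at some point of $(0,\gd)$. By Theorem~\ref{th:loc}, $\tf_\gamma$ is not analytic at that point.
\qed

\begin{rem}\rm
In the case \eqref{eq:exc}, the conclusion of Theorem~\ref{th:main}(3) does hold whenever $\gamma_c\le\gamma$ on some interval $(0,\gd)$, by \eqref{eq:compare}, or $\gamma_c>\gamma$ on some such interval, by Theorem~\ref{th:loc}. The first condition is met by the solvable example $K_1$ of \cite[\S3.4]{GK}, for which $\gamma_c\equiv1/(\ga-1)$. So in this case the answer really depends on $L$.
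\end{rem}

\appendix

\section{Regularly varying functions}\label{sec:A}

A positive measurable function $g$ is regularly varying at $\infty$ (or at $0$) with index $\rho$ if $g(wy)/g(y)\to w^\rho$ for every $w>0$ as $y\to\infty$ (or $y\searrow0$). It is slowly varying if $\rho=0$. We use the following facts from \cite{BGT}.

\begin{enumerate}
\item[(a)] The convergence is uniform for $w$ in compact subsets of $(0,\infty)$, and $\log g(y)/\log y\to\rho$ (Th.~1.2.1 and Prop.~1.3.6).
\item[(b)] If $g$ is continuous, strictly increasing and regularly varying at $0$ with index $\rho>0$, then $g^{-1}$ is regularly varying at $0$ with index $1/\rho$ (Th.~1.5.12).
\item[(c)] Let $g$ be locally bounded on $[0,\infty)$ and regularly varying at $\infty$ with index $\rho$. Then $\int_0^yg$, if $\rho\ge-1$, and $\int_y^\infty g$, if it is finite, are regularly varying with index $\rho+1$. For $\rho\ne-1$ they are asymptotic to $yg(y)/|\rho+1|$ (Props.~1.5.8--1.5.10).
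\item[(d)] If $U$ is continuous, nondecreasing and regularly varying at $\infty$ with index $\rho\ge0$, and $U(0)=0$, then $\int_0^\infty e^{-sy}\dd U(y)\sim\Gamma(1+\rho)U(1/s)$ as $s\searrow0$ (Th.~1.7.1).
\end{enumerate}

The next lemma is the usual estimate for the one-dimensional pinning model, compare \cite[Th.~2.1]{G}.

\begin{lemma}\label{th:psi}
The function $\psi$ of \eqref{eq:psi} is regularly varying at $0$ with index $\gb$. If $1<\ga<2$, then $\psi(s)\sim\gb^{-1}\Gamma(1-\gb)\,s^\gb L(1/s)$ as $s\searrow0$.
\end{lemma}

\begin{proof}
Let $T(y):=\sum_{t>y}(t-1)K(t)$ and $U(y):=\int_0^yT$. By Fubini's theorem,
\[
\psi(s)=s\int_0^\infty e^{-sy}\dd U(y).
\]
By (c), applied to a step function, $T$ is regularly varying with index $1-\ga$. Then $U$ is regularly varying with index $1-\gb$: for $\ga\le2$ this is (c) again, and for $\ga>2$ the function $U$ has a finite positive limit. By (d), $\psi(s)\sim\Gamma(2-\gb)\,s\,U(1/s)$, which has index $\gb$. For $1<\ga<2$, (c) also gives $U(y)\sim y^{1-\gb}L(y)/(\gb(1-\gb))$.
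\end{proof}

\end{document}
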